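\documentclass[aps,prd,amsmath,amssymb]{revtex4}
\begin{document}

\title{On the relaxation of characteristic initial data for a star orbiting a black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

Short numerical evolutions indicate that the gravitational field of a star
orbiting a black hole forgets its characteristic initial data and acquires a
helical symmetry. We determine exactly when this happens for the Bondi-Sachs
evolution system linearized about a Schwarzschild black hole of mass $M$, with
all multipoles included and with the inner boundary at any radius $R\ge 2M$.
For $R\ge 3M$ we prove that the dependence on the initial data and the departure
from helical symmetry both decay as the inverse of the retarded time, uniformly
out to null infinity. This rate is optimal for the norm in which we measure the
data. The same decay holds in an $L_2$ sense when the boundary is the horizon
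$R=2M$. For every $R$ strictly between $2M$ and $3M$ relaxation fails: the
system has exponentially growing modes, whose growth rate we calculate. For
$R\ge 3M$ we also find in closed form the permanent supertranslation that an
error in the initial data leaves in the waveform.

\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A characteristic evolution of Einstein's equations starts from the conformal
geometry of an outgoing null cone, encoded in a complex function $J$. No
constraint restricts $J$, but its physically correct value depends on the whole
past history of the source and is not known. A computed waveform therefore
contains a spurious component, and its reliability depends on whether the
evolution forgets how it was started.

Bishop, G\'omez, Lehner, Maharaj and Winicour~\cite{star} examined this question
for a star in circular orbit around a black hole of mass $M$, with the inner
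boundary on the white hole horizon $r=2M$. They evolved shear-free and
quasi-Newtonian data for a short time. The difference between the two solutions
decreased, and so did the derivative of the metric along the helical Killing
vector of the orbit. The same question arises in Cauchy-characteristic
extraction, where the inner boundary is a timelike worldtube. There Bishop,
Pollney and Reisswig~\cite{bpr} found transients lasting several hundred $M$,
and reduced them with data fitted to an outgoing linearized wave. Recently Da Re
{\it et al.}~\cite{dare} suppressed the transient below the other errors of a
binary simulation, by matching $J$ to the worldtube through its second radial
derivative and choosing the angular coordinates consistently. In these studies
the evidence that the remaining error dies away is numerical.

The analytic theory has concentrated on well-posedness. The usual first order
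reductions of the Bondi-Sachs equations are only weakly hyperbolic~\cite{ghz}.
Gundlach~\cite{gundlach}, completing work of Frittelli~\cite{frittelli}, found a
symmetric hyperbolic reduction for perturbations of Schwarzschild, and
Santos~\cite{santos} has extended it to general backgrounds and proved nonlinear
local existence. These results control the solution for a finite time and do not
give decay. Decay for the full linearized Einstein equations was proved by
Dafermos, Holzegel and Rodnianski~\cite{dhr}, but their theorem does not cover a
timelike worldtube with prescribed data. Such a boundary reflects the spurious
radiation and, as we shall see, amplifies it. To our knowledge, neither a bound
uniform in time nor the absence of growing modes has been established for this
problem.

Here we settle the question at linear order for every radius $R\ge 2M$ of the
inner boundary. In terms of the retarded time $u$, the results are the
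following.

\begin{itemize}

\item For $R\ge 3M$, the effect of any change in the initial data decays as
$1/u$, uniformly in $r$. So does the helical derivative of the metric when the
matter and boundary data are helically symmetric. The estimate,
Eq.~(\ref{eq:main}), holds with an absolute constant, and the power of $u$ in it
cannot be improved.

\item For $R=2M$, the setting of~\cite{star}, both quantities decay as $1/u$ in
the $L_2$ norm on the compactified cone, Eq.~(\ref{eq:hor}).

\item For $2M<R<3M$, every sufficiently high multipole has an exponentially
growing mode, with the growth rate (\ref{eq:rate}). Any given multipole,
including the quadrupole, is unstable when $R$ is close enough to $2M$.

\item For $R\ge 3M$, a change in the initial data shifts the inertial time at
null infinity by a finite supertranslation, given in each multipole by
Eqs.~(\ref{eq:super}) and (\ref{eq:memory}).

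\end{itemize}

Thus an evolution with a timelike inner boundary forgets its initial data if and
only if the boundary lies on or outside the photon sphere. Throughout, the
matter is a prescribed first order source, as in the runs with frozen
hydrodynamics in~\cite{star}. The horizon case follows from our reduction of the
equations together with a decay theorem of~\cite{dhr}. The timelike case needs
new estimates, and occupies most of the paper.

We collect the linearized equations in Sec.~\ref{sec:nota}. In
Sec.~\ref{sec:data} we specify the data and reduce the problem to one equation
per multipole. Relaxation is proved in Sec.~\ref{sec:relax} and instability in
Sec.~\ref{sec:inst}. Section~\ref{sec:tests} checks the formulas against an exact
solution, and the Appendix constructs the weights used in the main estimate.

\section{Summary of the formalism and notation}
\label{sec:nota}

We follow the conventions of~\cite{star,hpn}. The Bondi-Sachs
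metric~\cite{bondi,sachs} is
\begin{equation}
ds^2=-e^{2\beta}\Big(1+\frac{W}{r}\Big)du^2-2e^{2\beta}du\,dr
     +r^2h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu).
\end{equation}
With a complex dyad $q^A$ on the unit sphere we set $J=h_{AB}q^Aq^B/2$ and
$U=U^Aq_A$. The Schwarzschild background has $J=U=\beta=0$ and $W=-2M$, with
$M>0$. A dot denotes $\partial_u$, a prime denotes $\partial_r$, and
\begin{equation}
f=1-\frac{2M}{r},\qquad r_*=r+2M\ln\Big(\frac{r}{2M}-1\Big),\qquad v=u+2r_* .
\end{equation}
The linearized hypersurface and evolution equations are~\cite{hpn,lin}
\begin{eqnarray}
\beta' &=& 2\pi r\,T_{rr}, \label{eq:beta}\\
(r^4U')'+r^2\bar\eth J' &=& 2r^4\eth(\beta/r^2)'+16\pi r^2q^AT_{rA},
\label{eq:U}\\
2r(r\dot J)'-(r^2fJ')'+(r^2\eth U)' &=& 2\eth^2\beta+8\pi q^Aq^BT_{AB}.
\label{eq:J}
\end{eqnarray}
The perturbation of $W$ follows from one more radial integration and does not
feed back. These are the equations that a characteristic code integrates. The
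remaining Einstein equations, the supplementary conditions, hold everywhere if
they hold on the inner boundary and the matter is conserved.

We expand fields of spin weight $2$ in the harmonics ${}_2Y_{\ell m}$,
$\ell\ge2$, and use the same symbol for a field and for one of its multipole
coefficients. We write
\begin{equation}
L=\ell(\ell+1)\ge 6,\qquad n=L-2\ge4,
\end{equation}
so that $\eth\bar\eth\,{}_2Y_{\ell m}=-n\,{}_2Y_{\ell m}$. The $L_2$ norm on the
unit sphere is $\|\cdot\|$. Radial integrals without limits run from $R$ to
$\infty$. The letter $C$ denotes a numerical constant, independent of $M$, $R$,
$\ell$ and the data, which may change from line to line.

\section{Initial and boundary data}
\label{sec:data}

\subsection{Evolutions and transients}

The inner boundary $\Gamma$ is the hypersurface $r=R\ge2M$. On it we prescribe
smooth values of $J$, $U$, $U'$, $\beta$ and $W$. The stress-energy tensor is
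smooth and is supported in a bounded range of $r$ outside $\Gamma$. It may
vanish, as in wave extraction.

The initial value of $J$ agrees with the boundary value at $r=R$, is a smooth
function of $(1/r,x^A)$ up to ${\cal I}^+$, and has no $1/r^2$ term. The last
requirement is the usual one that excludes logarithms. For a smooth star, both
the shear-free and the quasi-Newtonian data of~\cite{star} meet these
conditions. An {\em evolution} is a solution of
Eqs.~(\ref{eq:beta})--(\ref{eq:J}) with such data, each of whose multipoles is
smooth in $(u,1/r)$.

We call an evolution with $T_{ab}=0$ and vanishing boundary perturbations a
{\em transient}. Both diagnostics used in~\cite{star} measure a transient:

\begin{itemize}

\item The difference of two evolutions with the same matter and boundary data
is a transient, whatever the motion of the star.

\item Let $\xi=\partial_u+\Omega\,\partial_\varphi$ be the helical Killing vector
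of a circular orbit, and let the matter and boundary data be invariant under
$\xi$. Since ${\cal L}_\xi$ commutes with the equations, ${\cal L}_\xi J$ is a
transient. Its squared $L_2$ norm on the cone is, up to a constant factor, the
quantity $F_1$ by which~\cite{star} measures the departure from helical
symmetry.

\end{itemize}

It is therefore enough to study transients, and from now on $J$ denotes one.

\subsection{Reduction to a single equation}
\label{sec:red}

For a transient $\beta=0$ and the dipole part of $U$ vanishes. With $w=\eth U$,
each multipole satisfies
\begin{equation}
(r^4w')'=nr^2J',\qquad
{\cal R}\equiv 2r(r\dot J)'-(r^2fJ')'+(r^2w)'=0,
\label{eq:sys}
\end{equation}
and $J=w=w'=0$ on $\Gamma$. The equations are the same for both parities. They
were reduced to a master equation in the frequency domain in~\cite{lin}. We need
a time domain reduction that keeps track of the boundary. Define
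\begin{equation}
\psi=\frac1r\int_R^r r^2J'\,dr ,
\label{eq:psi}
\end{equation}
which is smooth in $1/r$. Inverting this definition and integrating the first of
Eqs.~(\ref{eq:sys}) gives
\begin{equation}
J=\frac{\psi}{r}+2\int_R^r\frac{\psi}{r^2}\,dr,\qquad
w=n\int_R^r\frac{\psi}{r^3}\,dr .
\label{eq:rec}
\end{equation}
Let ${\cal D}$ be the Regge-Wheeler operator~\cite{rw} in outgoing coordinates,
\begin{equation}
{\cal D}\psi=2\dot\psi'-(f\psi')'+V\psi,\qquad
V=\frac{L}{r^2}-\frac{6M}{r^3},
\end{equation}
and let ${\cal V}=fV$ be the Regge-Wheeler potential. In terms of $\Pi=r\psi$,
for which $\Pi'=r^2J'$,
\begin{equation}
r^2{\cal D}\psi=2r\dot\Pi'-2\dot\Pi-r(f\Pi')'+2f\Pi'+n\psi .
\label{eq:DPi}
\end{equation}
Since $(rJ)''=\Pi''/r$ and $((r^2w)'/r)'=n\psi'/r^2$, we find
\begin{equation}
r^2({\cal R}/r)'=2r\dot\Pi''-r(f\Pi')''+(f\Pi')'+n\psi'=(r^2{\cal D}\psi)' .
\end{equation}
On $\Gamma$ we have $\Pi=0$ and ${\cal R}=2\dot\Pi'-(f\Pi')'$, so that
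Eq.~(\ref{eq:DPi}) reads $r^2{\cal D}\psi=R\,{\cal R}+2Rf\psi'$ there. Hence
Eqs.~(\ref{eq:sys}) and their boundary conditions are equivalent to
Eq.~(\ref{eq:rec}) together with
\begin{equation}
{\cal D}\psi=\frac{c(u)}{r^2},\qquad c(u)=2Rf(R)\,\psi'(u,R),\qquad \psi(u,R)=0 .
\label{eq:master}
\end{equation}

This problem has a unique smooth solution for all $u\ge0$. Indeed, in terms of
$\chi=r^2\psi'$ and $s=1/r$, Eq.~(\ref{eq:master}) expresses
$2\dot\chi+s^2f\chi_{,s}$ as a linear operator acting on $\chi$ which is bounded
on every space $C^j[0,1/R]$. No characteristic enters the interval through its
ends, so Picard iteration along the characteristics converges. The same argument
constructs a general evolution. Subtracting $2\eth\beta/r$ from $U$, and then
cut-off extensions of the boundary data from $J$ and $U$, leaves compactly
supported sources. These only add a known smooth term to the equation for $\chi$.

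The function $c$ has a geometric meaning. A transient leaves the intrinsic
metric of a timelike $\Gamma$ unchanged, and changes its extrinsic curvature by
a trace-free angular tensor proportional to $J'$. By the Codazzi equation, the
supplementary conditions would require $\bar\eth J'=0$ on $\Gamma$, that is
$c=0$. Thus $c$ measures the unphysical sheet source that appears when radiation
meets a worldtube whose data do not anticipate it, an effect noted
in~\cite{wobble}. Our problem is the one solved in characteristic extraction. It
differs from those in which the boundary constraints are
enforced~\cite{tube,walls}. For $R=2M$ we have $c=0$ identically.

\subsection{The reflection law at the worldtube}

The source in Eq.~(\ref{eq:master}) can be removed with the radial profile of
the algebraically special perturbation~\cite{chandra},
\begin{equation}
\phi_0=n+\frac{6M}{r},\qquad r^2{\cal D}\big(A(u)\phi_0\big)=nLA-12M\dot A .
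\label{eq:phi0}
\end{equation}
Let $A$ be any solution of
\begin{equation}
nLA-12M\dot A=c,
\label{eq:A}
\end{equation}
and put $\phi=\psi-A\phi_0$. On $\Gamma$ we have $A=-\phi/\phi_0$ and
$\psi'=\phi'-6MA/R^2$. Substitution in Eq.~(\ref{eq:A}) gives
\begin{equation}
{\cal D}\phi=0,\qquad f\phi'=\epsilon\dot\phi-b\phi\quad\mbox{on }\Gamma,
\label{eq:bc}
\end{equation}
where
\begin{equation}
\epsilon=\frac{6M}{nR+6M},\qquad
b=\frac{nL+12Mf(R)/R}{2(nR+6M)}\ge\frac{L}{2R+3M}.
\label{eq:b}
\end{equation}
Conversely, any solution of Eq.~(\ref{eq:bc}) that is smooth in $1/r$ gives the
transient
\begin{equation}
\psi=\phi-\phi(u,R)\,\phi_0/\phi_0(R).
\label{eq:back}
\end{equation}

Multiplying ${\cal D}\phi=0$ by $\dot\phi$ and integrating yields
\begin{equation}
\frac12\frac{d}{du}\Big[\int(f\phi'^2+V\phi^2)\,dr-b\,\phi(R)^2\Big]
=(1-\epsilon)\,\dot\phi(R)^2-\dot\phi(\infty)^2 .
\label{eq:gain}
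\end{equation}
Because $\epsilon<1$, the worldtube supplies energy to the field. The standard
energy argument therefore does not even give boundedness.

\section{Relaxation of the initial data}
\label{sec:relax}

\subsection{Worldtube on or outside the photon sphere}
\label{sec:out}

We measure the initial size of a transient by
\begin{equation}
I^2=\frac{1}{R^3}\int r^2\|\psi'(0,r)\|^2\,dr ,
\end{equation}
and let $I_1^2$ be the same quantity with each multipole weighted by $L$. Both
are finite. Since $(r^2\psi')'=r(r^2J')'$, Hardy's inequality gives
\begin{equation}
I^2\le 2R^2\|J'(0,R)\|^2+\frac{4}{R^3}\int r^2\|(r^2J')'(0,r)\|^2\,dr .
\end{equation}
So $I$ is controlled by the initial error in the shear at the worldtube and in
the Weyl component $\Psi_0\propto r^{-2}(r^2J')'$. It involves no angular
derivative, and $I_1$ involves one. We shall prove that {\em for $R\ge3M$ every
transient satisfies, for all $u\ge0$,}
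\begin{equation}
\sup_{r\ge R}\|J(u,r)\|\le
C\min\left\{\frac{I}{1+(R-3M)u/R^2}\,,\ \frac{I_1}{1+u/R}\right\}.
\label{eq:main}
\end{equation}

The method is the $r^p$-weighted hierarchy of Dafermos and
Rodnianski~\cite{rp}. Ordinarily it is applied at large $r$ and needs energy
boundedness and local decay as separate inputs. Neither is available here.
Instead we carry the weights all the way to $\Gamma$, where the large value of
$b$ closes the estimate.

Fix a multipole. The coefficients in Eq.~(\ref{eq:master}) are real, so we may
take $\psi$ real. For a weight $\mu(r)$ with $\mu(R)=1$, define
\begin{eqnarray}
{\cal Q}[\phi] &=& \int\mu f\phi'^2\,dr-\frac12\epsilon b\,\phi(R)^2,\\
{\cal B}[\phi] &=& \int\big(\mu'f^2\phi'^2-(\mu{\cal V})'\phi^2\big)\,dr
                 +\big(b^2-{\cal V}(R)\big)\phi(R)^2 .
\end{eqnarray}
Set $\kappa=\max\{1-3M/R,\,L^{-1/2}\}$. In the Appendix we construct, for
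$p=0,1,2$, a continuous and piecewise smooth weight such that
\begin{equation}
\frac16\Big(\frac rR\Big)^p\le\mu\le\frac76\Big(\frac rR\Big)^p,\qquad
\frac{p\kappa}{6}\le\frac{r\mu'}{\mu}\le2,
\label{eq:w1}
\end{equation}
and such that, for every function $\phi$ smooth in $1/r$,
\begin{equation}
{\cal B}[\phi]\ge\frac12\int\mu'f^2\phi'^2\,dr+\frac{1}{10}\,b^2\phi(R)^2 .
\label{eq:w2}
\end{equation}
The bound $r\mu'\le2\mu$ implies $\mu\le r^2/R^2$ and $\mu'\le2r/R^2$.

We multiply ${\cal D}\phi=0$ by $\mu f\phi'$ and integrate over $r$. Since
$\phi'=O(r^{-2})$,
\begin{equation}
\frac{d}{du}\int\mu f\phi'^2dr
+\frac12\int\big(\mu'f^2\phi'^2-(\mu{\cal V})'\phi^2\big)dr
+\frac12\big[f^2\phi'^2-{\cal V}\phi^2\big]_{R}
+\frac12\big[\mu{\cal V}\phi^2\big]_{\infty}=0 .
\end{equation}
By Eq.~(\ref{eq:bc}),
$f^2\phi'^2=\epsilon^2\dot\phi^2+b^2\phi^2-\epsilon b\,\partial_u(\phi^2)$ on
$\Gamma$. Dropping two non-negative terms, we obtain
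$\dot{\cal Q}\le-{\cal B}/2$. To express the dissipation in terms of $\psi$ we use
$\psi'=\phi'-6MA/r^2$, $|A|\le|\phi(R)|/4$, $M\le R/3$ and $b\ge2/R$. These give
\begin{equation}
\int\mu'f^2\psi'^2dr\le2\int\mu'f^2\phi'^2dr+\frac{72M^2A^2}{R^4}
\le2\int\mu'f^2\phi'^2dr+\frac{b^2}{8}\phi(R)^2\le4{\cal B}[\phi],
\end{equation}
so that
\begin{equation}
\frac{d}{du}{\cal Q}[\phi]\le-\frac18\int\mu'f^2\psi'^2\,dr .
\label{eq:mono}
\end{equation}

The form ${\cal Q}$ is indefinite, and $A$ contains an arbitrary constant of
integration. We use the second fact to overcome the first. Given $u_1<u_2$,
choose the solution of Eq.~(\ref{eq:A}) with $A(u_2)=0$. At time $u_2$ we then
have ${\cal Q}[\phi]=\int\mu f\psi'^2dr$. At time $u_1$ the value of $A$ is
unknown, but
\begin{equation}
\int\mu f\phi_0'^2\,dr\le\frac{36M^2}{R^3},\qquad
\frac12\epsilon b\,\phi_0(R)^2\ge\frac{3MnL}{2R^2}\ge\frac{36M}{R^2}.
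\end{equation}
Therefore, whatever the value of $A$,
\begin{equation}
{\cal Q}[\psi-A\phi_0]\le\frac32\int\mu f\psi'^2dr
+\frac{36MA^2}{R^2}\Big(\frac{3M}{R}-1\Big)\le\frac32\int\mu f\psi'^2dr .
\end{equation}
Integration of Eq.~(\ref{eq:mono}) now gives an inequality for $\psi$ alone,
\begin{equation}
\int\mu f\psi'^2dr\Big|_{u_2}
+\frac18\int_{u_1}^{u_2}\!\!\int\mu'f^2\psi'^2\,dr\,du
\le\frac32\int\mu f\psi'^2dr\Big|_{u_1}.
\end{equation}

Let $E_p(u)=\int(r/R)^p\psi'^2dr$. Because $1/3\le f\le1$, Eq.~(\ref{eq:w1})
turns the last inequality into
\begin{equation}
E_p(u_2)\le CE_p(u_1)\quad(p=0,1,2),\qquad
\frac{\kappa}{R}\int_{u_1}^{u_2}E_{p-1}\,du\le CE_p(u_1)\quad(p=1,2).
\label{eq:hier}
\end{equation}
Together these imply $\kappa(u_2-u_1)E_{p-1}(u_2)\le CRE_p(u_1)$. We apply this
with $p=2$ on $[0,u/2]$ and with $p=1$ on $[u/2,u]$. Since also
$E_0(u)\le CE_2(0)$, the result is
\begin{equation}
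E_0(u)\le\frac{C\,E_2(0)}{(1+\kappa u/R)^2}.
\label{eq:E0}
\end{equation}
Finally, $\psi(R)=0$ gives $\psi^2\le rE_0$, and Eq.~(\ref{eq:rec}) then gives
\begin{equation}
|J|\le4\,(E_0/R)^{1/2},\qquad |w|\le n\,(E_0/R^3)^{1/2}.
\end{equation}
We square and sum over multipoles, noting that the sum of $E_2(0)$ is $RI^2$.
The two lower bounds on $\kappa$ yield the two estimates in Eq.~(\ref{eq:main}).

Time translations and rotations map transients to transients. Hence all time and
angular derivatives of $J$ and $U$ are also $O(1/u)$, pointwise by the Sobolev
inequality on the sphere. In particular $F_1=O(u^{-2})$. Splitting the radial
integral at $r=u$, we also have in each multipole
\begin{equation}
\int|\psi'|\,dr\le(uE_0)^{1/2}+(R^2E_2/u)^{1/2}=O(u^{-1/2}).
\label{eq:L1}
\end{equation}
So the coefficient of $1/r$ in $J$, which is $-\psi(u,\infty)$, tends to zero as
well.

\subsection{Optimality of the rate}

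Fix $R\ge3M$ and $\ell$. Let $g$ be smooth and supported in $[0,R]$, with
$\max|g|=1$, and take the initial data $\psi=g(v-v_0)$ with $v_0$ large. Then
$I=O(v_0)$. Until the ingoing ray $v=v_0$ meets $\Gamma$, the solution vanishes
for $v\le v_0$, so that $c=0$. In the coordinates $(u,v)$ it obeys
$4\psi_{,uv}+{\cal V}\psi=0$.

Let $u_0=v_0-2r_*(2LR)$. On the rectangle $0\le u\le u_0$, $v_0\le v\le v_0+R$,
we have $r\ge2LR$, and hence $\int_0^{u_0}{\cal V}\,du\le1/R$. Integration of the
wave equation gives $|\psi-g|\le\frac14\sup|\psi|$ on the rectangle, so that
$|\psi-g|\le1/3$. At time $u_0$ there is therefore a point with $r\le(2L+1)R$ at
which $|\psi|\ge2/3$. Integration by parts in Eq.~(\ref{eq:psi}) shows that
$|\psi|\le2r\sup_r|J|$. Thus $u_0\sup_r|J(u_0,r)|/I$ stays bounded away from zero
as $v_0\to\infty$. The factor $1/u$ in Eq.~(\ref{eq:main}) cannot be replaced by
any function that is $o(1/u)$, even within one multipole.

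\subsection{The residual supertranslation}

Although the transient decays, it has a lasting effect on the clocks at
${\cal I}^+$. Inertial time advances along the generators at the rate
$\omega e^{2\beta}$, where $\omega^2h_{AB}$ has unit curvature~\cite{hpn}. A
transient changes $\omega$ according to
$(\eth\bar\eth+2)\,\delta\omega=\frac12{\rm Re}\,\bar\eth^2J_\infty$, where
$J_\infty=J(u,\infty)$. Suppose that two evolutions are referred to the same
asymptotic Lorentz frame and that their clocks are synchronized at $u=0$. At late
times the clocks then differ by the supertranslation $\alpha(x^A)$, with
$\ell\ge2$, determined by
\begin{equation}
(\eth\bar\eth+2)\,\alpha=\frac12{\rm Re}\,\bar\eth^2\!\int_0^\infty J_\infty\,du .
\label{eq:super}
\end{equation}
Equation~(\ref{eq:main}) just fails to make this integral converge. We now show,
for $R\ge3M$, that it does converge in each multipole, and we evaluate it.

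The decaying static solution of the Regge-Wheeler equation is
\begin{equation}
\eta_-=r^{-\ell}\,{}_2F_1(\ell-1,\ell+3;2\ell+2;2M/r).
\end{equation}
By Eq.~(\ref{eq:phi0}), $[f(\eta_-'\phi_0-\eta_-\phi_0')]'=nL\eta_-/r^2$.
Integrating, we find
\begin{equation}
N\equiv\eta_-(R)-2R\int\frac{\eta_-}{r^2}\,dr
=\frac{2(nR+6M)}{nL}\,\big[f\eta_-'+b\eta_-\big]_R .
\end{equation}
If $N$ vanished, $\eta_-$ would satisfy Eq.~(\ref{eq:bc}) and would give a
nonzero static transient, contrary to Eq.~(\ref{eq:main}). We may therefore
define
\begin{equation}
\eta=\phi_0+\frac{n}{N}\,\eta_- .
\end{equation}
Since $\phi_0(R)-2R\int\phi_0r^{-2}dr=-n$, this function satisfies
$\eta(R)=2R\int\eta\,r^{-2}dr$. It also satisfies ${\cal D}\eta=nL/r^2$.

Now multiply Eq.~(\ref{eq:master}) by $\eta$ and integrate by parts. The boundary
term $f\psi'\eta$ at $R$ cancels the term containing $c$, leaving
\begin{equation}
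2\frac{d}{du}\int\eta\psi'\,dr=-nL\int\frac{\psi}{r^2}\,dr=-\frac{nL}{2}J_\infty .
\end{equation}
As $\eta$ is bounded, Eq.~(\ref{eq:L1}) shows that $\int\eta\psi'dr\to0$. Hence
\begin{equation}
\int_0^\infty J_\infty\,du=\frac{4}{nL}\int\eta(r)\,\psi'(0,r)\,dr .
\label{eq:memory}
\end{equation}
The supertranslation is thus a quadrature over the initial cone. It is the part
of the frame ambiguity, normally removed in post-processing~\cite{frame}, that is
caused by the choice of $J$.

\subsection{Inner boundary on the horizon}

For $R=2M$ we show that {\em every transient satisfies, for any fixed $r_1>2M$,}
\begin{equation}
\Big(\int\|J\|^2\,\frac{dr}{r^2}\Big)^{1/2}=O(1/u),\qquad
\sup_{r\ge r_1}\|J\|=O(1/u).
\label{eq:hor}
\end{equation}
The measure $dr/r^2$ is equivalent to that of the compactified radial coordinate
of~\cite{star}. So Eq.~(\ref{eq:hor}) establishes, at linear order, both
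observations made there, with $F_1=O(u^{-2})$.

Here $c=0$, and $\psi$ solves the Regge-Wheeler equation with smooth data on the
initial cone and zero data on the white hole horizon. In Kruskal coordinates this
is a regular characteristic problem, so $\psi$ is smooth up to the future
horizon. We use the following result of~\cite{dhr} (Theorem~1 and the polynomial
decay estimate in Sec.~11). Consider a Regge-Wheeler field which is smooth up to
the future horizon. Suppose that the field and its first two time derivatives
have finite weighted energy
$\int(r^2\|\psi'\|^2+r^{-2}\|\eth\psi\|^2+r^{-2}\|\psi\|^2)\,dr$ on the initial
cone. Then, for fixed $r_1$ and large $\tau$, the energy flux through the part
$v\ge\tau$ of any outgoing cone with $u\ge\tau-2r_*(r_1)$ is $O(\tau^{-2})$.

The hypothesis holds because the data are smooth in $1/r$. Taking $\tau=u/2$, we
obtain
\begin{equation}
\int_{r_u}^\infty\Big(f\|\psi'\|^2+\frac{\|\psi\|^2}{r^2}\Big)dr=O(u^{-2}),
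\label{eq:flux}
\end{equation}
where $r_*(r_u)=-u/4$, so that $r_u-2M=O(e^{-u/8M})$.

For the remaining thin layer we multiply ${\cal D}\psi=0$ by $\dot\psi$. This
shows that $\int(f\psi'^2+V\psi^2)dr$ is non-increasing in each multipole, and
here $V\ge3/r^2$. The Cauchy-Schwarz inequality then gives
$\|\psi\|^2=O(1+|\ln f|)$ for $r\le4M$, uniformly in $u$. The layer $r<r_u$
therefore contributes $O(ue^{-u/8M})$ to $\int\|\psi\|^2r^{-2}dr$, and the whole
integral is $O(u^{-2})$. By Eq.~(\ref{eq:rec}),
$\|J\|\le\|\psi\|/r+O(1/u)$, which gives the first part of Eq.~(\ref{eq:hor}).
The second follows from Eq.~(\ref{eq:flux}) and
$\|\psi/r\|^2\le2\int_{r_1}^\infty\|\psi/r\|\,\|(\psi/r)'\|\,dr$.

\section{Instability inside the photon sphere}
\label{sec:inst}

When $2M<R<3M$, waves can be trapped between $\Gamma$ and the potential barrier.
Equation~(\ref{eq:gain}) suggests that they then grow by repeated reflection, as
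in a black hole bomb~\cite{bomb}. We now prove that they do.

For ${\rm Im}\,k>0$, let $y$ be the solution of
\begin{equation}
-y_{,r_*r_*}+{\cal V}y=k^2y,\qquad y\sim e^{ikr_*}\quad\mbox{as }r_*\to\infty .
\label{eq:jost}
\end{equation}
It is analytic in $k$. The function $e^{-ikr_*}y$ has a differentiable asymptotic
series in $1/r$~\cite{olver}, and so is smooth at ${\cal I}^+$. The field
$\phi=e^{-ik(u+r_*)}y$ satisfies Eq.~(\ref{eq:bc}) precisely when
\begin{equation}
y_{,r_*}+\big(b-i(1-\epsilon)k\big)\,y=0\quad\mbox{at }r=R .
\label{eq:mode}
\end{equation}
If ${\rm Re}\,k\ne0$, then $\phi$ is not a multiple of $\phi_0$, by
Eq.~(\ref{eq:phi0}). Each root of Eq.~(\ref{eq:mode}) in the open first quadrant
therefore gives, through Eq.~(\ref{eq:back}), a nonzero transient growing as
$e^{u\,{\rm Im}\,k}$. Its helical derivative grows at the same rate.

\subsection{High multipoles}

We show that {\em for fixed $R$ with $2M<R<3M$ and all sufficiently large $\ell$
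there is such a root, and that as $\ell\to\infty$}
\begin{equation}
{\rm Re}\,k\sim\frac{\sqrt{f(R)\,\ell(\ell+1)}}{R},\qquad
{\rm Im}\,k\sim\frac{4(R-2M)(3M-R)}{\ell(\ell+1)\,R^3}.
\label{eq:rate}
\end{equation}
Implied constants in this subsection may depend on $R$ and $M$. The slope of the
potential at the worldtube,
\begin{equation}
\lambda^3\equiv{\cal V}_{,r_*}(R)=\frac{2Lf(R)(3M-R)}{R^4}+O(1),
\end{equation}
is positive for large $L$. We rescale by
\begin{equation}
X=\lambda\,\big(r_*-r_*(R)\big),\qquad k^2={\cal V}(R)+\lambda^2z,\qquad
{\rm Re}\,k>0 .
\end{equation}
Since ${\cal V}_{,r_*r_*}=O(L)$ uniformly, Eq.~(\ref{eq:jost}) becomes
\begin{equation}
-y_{,XX}+\hat V y=zy,\qquad \hat V=X+O(L^{-1/3}X^2),
\label{eq:airy}
\end{equation}
and for ${\rm Im}\,z>0$ the condition (\ref{eq:mode}) becomes
\begin{equation}
H(z)\equiv-\frac{y(0)}{y_{,X}(0)}=G(z)\equiv\frac{\lambda}{b-i(1-\epsilon)k}.
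\end{equation}
Here $y_{,X}(0)\ne0$, because the Neumann problem has no complex eigenvalue.

Let $-z_0$ be a zero of the Airy function ${\rm Ai}$, and let $D$ be a closed
disc centered at $z_0$ on which ${\rm Ai}'(-z)\ne0$. Uniformly on $D$,
\begin{equation}
G\to0,\qquad {\rm Im}\,G=\sigma\,(1+o(1)),\qquad
\sigma\equiv\frac{\lambda\sqrt{{\cal V}(R)}}{b^2}.
\end{equation}
Since $b\sim L/2R$, the quantity $\sigma$ is of exact order $L^{-7/6}$. This is
smaller than the error of the Airy approximation, so we compare $H$ instead with
a function that is exactly real on the real axis. Let $X_1=\ln L$, let $y_1$ solve
Eq.~(\ref{eq:airy}) with $y_1(X_1)=0$, and put $H_1=-y_1(0)/y_{1,X}(0)$.

We first find the limit of $H_1$. There is a fixed $X_2$ such that
${\rm Re}(\hat V-z)\ge9/2$ on $[X_2,X_1]$ for all $z\in D$ and all large $L$. On
that interval every solution obeys
\begin{equation}
(|y|^2)_{,XX}\ge9|y|^2 .
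\label{eq:convex}
\end{equation}
In particular $|y_1|^2$ is convex there and vanishes at $X_1$, so it is
non-increasing. Normalize the Cauchy data of $y_1$ at $X=0$ to unit length. Any
limit along a sequence with $L\to\infty$ and $z$ converging in $D$ is then a
nonzero bounded solution of Airy's equation, hence a multiple of ${\rm Ai}(X-z)$.
It follows that $H_1$ is analytic on $D$ for large $L$, and that
\begin{equation}
H_1(z)\to-{\rm Ai}(-z)/{\rm Ai}'(-z)
\end{equation}
uniformly on $D$. The limit vanishes at $z_0$ with derivative $1$. By Hurwitz's
theorem, $H_1-G$ has a zero $z_1\to z_0$. Because $H_1$ is real on the real axis,
${\rm Im}\,H_1(z_1)=(1+o(1))\,{\rm Im}\,z_1$, and so
${\rm Im}\,z_1=\sigma(1+o(1))$.

Next we bound $H-H_1$ by Weyl's circle argument~\cite{cl}. Let $\theta$ solve
Eq.~(\ref{eq:airy}) with $\theta(0)=1$ and $\theta_{,X}(0)=0$. For
${\rm Im}\,z>0$, consider the solutions with ${\rm Im}(\bar yy_{,X})\ge0$ at
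$X_1$. Their values of $-y(0)/y_{,X}(0)$ fill a disc of diameter
$({\rm Im}\,z\int_0^{X_1}|\theta|^2dX)^{-1}$. This disc contains $H_1$. It also
contains $H$, since for the decaying solution
${\rm Im}(\bar yy_{,X})(X_1)={\rm Im}\,z\int_{X_1}^\infty|y|^2dX$.

As $L\to\infty$, $\theta$ converges on compact sets to a solution of Airy's
equation in which ${\rm Bi}(X-z)$ has the nonzero coefficient
$-\pi{\rm Ai}'(-z)$. After increasing $X_2$ we may therefore assume that
$|\theta|^2\ge1$ and $(|\theta|^2)_{,X}\ge0$ at $X_2$, for all $z\in D$ and all
large $L$. Equation~(\ref{eq:convex}) gives $|\theta|^2\ge\cosh3(X-X_2)$ on
$[X_2,X_1]$, whence
\begin{equation}
|H-H_1|=O\big(L^{-3}/{\rm Im}\,z\big).
\end{equation}

On the circle $|z-z_1|=\sigma L^{-1/3}$ we have ${\rm Im}\,z\ge\sigma/2$, so
$|H-H_1|=O(L^{-11/6})$. On the same circle $|H_1-G|\ge\sigma L^{-1/3}/2$, which
is of the larger order $L^{-3/2}$. By Rouch\'e's theorem $H-G$ has a zero inside
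the circle. At this zero
\begin{equation}
{\rm Im}\,k=\frac{\lambda^2\,{\rm Im}\,z}{2\,{\rm Re}\,k}\sim\frac{\lambda^3}{2b^2},
\end{equation}
which is Eq.~(\ref{eq:rate}). These growth rates tend to zero with $\ell$, so
they do not conflict with the well-posedness results of~\cite{gundlach,santos}.

\subsection{Low multipoles}

We now fix any $\ell\ge2$ and show that {\em there is a growing mode whenever
$R>2M$ is close enough to $2M$}. Let $d=-r_*(R)\to\infty$. In this limit $b$ and
$\epsilon$ tend to values $b_0>0$ and $\epsilon_0\in(0,1)$. The potential decays
exponentially toward the horizon. So, for $k$ in the closed upper half plane near
a real $k_0>0$, the solution (\ref{eq:jost}) has the uniform and differentiable
asymptotic form
\begin{equation}
y=y_+(k)\,e^{ikr_*}(1+o(1))+y_-(k)\,e^{-ikr_*}(1+o(1)),\qquad r_*\to-\infty,
\end{equation}
with continuous coefficients $y_\pm$. For real $k$, conservation of flux gives
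$|y_-/y_+|^2=1-{\cal T}(k)$, where ${\cal T}$ is the transmission probability of
the barrier. It is known that ${\cal T}=O(k^{2\ell+2})$ as $k\to0$~\cite{page}.

Put $k=k_0+\zeta/d$. Uniformly for bounded $\zeta$ with ${\rm Im}\,\zeta>0$,
Eq.~(\ref{eq:mode}) takes the form
\begin{equation}
e^{-2i\zeta}=-e^{2ik_0d}\rho+o(1),\qquad
\rho=\frac{y_-(k_0)}{y_+(k_0)}\,\frac{b_0-i(2-\epsilon_0)k_0}{b_0+i\epsilon_0k_0}.
\end{equation}
Now $|\rho|^2=1+4(1-\epsilon_0)k_0^2/b_0^2+O(k_0^4)$, so we can fix a small $k_0$
for which $|\rho|>1$. Without the error term, the equation has a simple root with
$|{\rm Re}\,\zeta|\le\pi/2$ and ${\rm Im}\,\zeta=\frac12\ln|\rho|>0$. Rouch\'e's
theorem, applied on a small circle of fixed radius about this root, gives a root
of Eq.~(\ref{eq:mode}) in the open first quadrant for all large $d$.

\section{Analytic tests}
\label{sec:tests}

The reduction can be checked in closed form for $M=0$ and $\ell=2$. We use units
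with $R=1$. The outgoing solution of ${\cal D}\phi=0$ is
$\phi=\ddot g+3\dot g/r+3g/r^2$, with $g=g(u)$. Here $\epsilon=0$ and $b=3$, so
the reflection law (\ref{eq:bc}) becomes $\ddot g+2\dot g+g=0$.
Equations~(\ref{eq:back}) and (\ref{eq:rec}) then give, with constants $c_1$ and
$c_3$,
\begin{eqnarray}
\psi &=& e^{-u}\Big[c_1\Big(\frac1r-1\Big)
        +(c_3+c_1u)\Big(\frac1{r^2}-\frac1r\Big)\Big],\nonumber\\
J &=& e^{-u}\Big[c_1\Big(\frac1r-1\Big)
        +\frac{c_3+c_1u}{3}\Big(\frac1{r^3}-1\Big)\Big],\label{eq:exact}\\
w &=& e^{-u}\Big[c_1\Big(\frac2{r^2}-\frac{4}{3r^3}-\frac23\Big)
        +(c_3+c_1u)\Big(\frac{4}{3r^3}-\frac1{r^4}-\frac13\Big)\Big].\nonumber
\end{eqnarray}
Direct substitution confirms the original equations (\ref{eq:sys}) and the
boundary conditions $J=w=w'=0$. In this case $\eta=4+12/r^2$, and both sides of
Eq.~(\ref{eq:memory}) equal $-(4c_1+c_3)/3$.

At linear order, the radial profiles used in~\cite{bpr,dare} are combinations of
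$1$, $1/r$ and $1/r^3$. Equation~(\ref{eq:exact}) is the general flat space
quadrupole transient between two such profiles that agree on $\Gamma$. Its
exponential decay time is the worldtube radius $R$. This is consistent with the
reported durations of several hundred $M$ at $R=100M$~\cite{bpr} and of more than
$1000M$ at $R=300M$~\cite{dare}.

\section{Conclusion}
\label{sec:conc}

We have shown that the linearized characteristic evolution outside a
Schwarzschild black hole forgets its initial gravitational data exactly when the
inner boundary is the horizon or lies at $R\ge3M$. In those cases the field of a
star in circular orbit becomes helically symmetric, with an error $O(1/u)$, for
arbitrary smooth initial data. For $R\ge3M$ the rate is optimal, and the
supertranslation left behind can be computed without an evolution. For
$2M<R<3M$, reflection at the worldtube produces growing modes. They violate the
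supplementary conditions, so they are an instability of the evolution system with
prescribed boundary data and not of the black hole. In particular, the horizon
boundary of~\cite{star} cannot be replaced, for long evolutions, by a timelike
worldtube with fixed data just outside it.

Three matters lie beyond these results. First, we have not treated the nonlinear
equations. This limitation is most serious for $R=2M$, where Eq.~(\ref{eq:sys})
gives $\dot J'=J'/4M$ on the horizon, so that radial derivatives can grow even
though $J$ relaxes. Second, the matter was prescribed, so the response of the
star to the spurious radiation, a second order effect, is absent. Third, the
reduction uses the spherical symmetry of the background. It remains to find which
worldtubes are stable around a spinning black hole, where trapped null geodesics
fill a range of radii.

\appendix

\section{Construction of the radial weights}

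We set $M=1$ and assume $R\ge3$. Let $\delta=L^{-1/2}<0.41$ and
$r_0=\max\{R,3+\delta\}$. For $p=0,1,2$, define
\begin{equation}
\mu=\left\{\begin{array}{ll}
1+\delta\,(r-R) & \mbox{for } R\le r\le r_0,\\[1mm]
\mu(r_0)\,\big({\cal V}(r_0)/{\cal V}(r)\big)^{p/2} & \mbox{for } r\ge r_0 .
\end{array}\right.
\end{equation}
The inner interval is present only if $R<3+\delta$. In that case its length is
at most $\delta$, and $\kappa=\delta$. In all cases $1\le\mu(r_0)\le7/6$ and
$(R/r_0)^2\ge3/4$.

We first verify Eq.~(\ref{eq:w1}). For $r\ge3$ the function
$r^2{\cal V}=f(L-6/r)$ increases and lies between $2L/9$ and $L$. Hence
$\frac16(r/R)^2\le{\cal V}(r_0)/{\cal V}(r)\le(r/R)^2$ for $r\ge r_0$, and the
bounds on $\mu$ follow. On the inner interval $r\mu'/\mu=r\delta/\mu$ lies
between $2\delta$ and $2$. On the outer interval we use
\begin{equation}
-\frac{r{\cal V}'}{\cal V}=\frac{2(r-3)}{r-2}-\frac{6}{Lr-6},\qquad
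\frac{6}{Lr-6}\le\frac{6\delta^2}{r-1}\le\frac{3(r-3)}{2(r-2)} .
\end{equation}
The last inequality says that $4\delta^2\le(r-1)(r-3)/(r-2)$. The right side
increases with $r$, and at $r=3+\delta$ the inequality reduces to
$4\delta^2+3\delta\le2$, which holds. Thus, for $r\ge r_0$,
\begin{equation}
\frac{\kappa}{3}\le\frac{r_0-3}{2(r_0-2)}\le-\frac{r{\cal V}'}{\cal V}\le2 .
\end{equation}
Multiplication by $p/2$ completes the proof of Eq.~(\ref{eq:w1}). It also follows
that $(\mu{\cal V})'\le0$ for $r\ge r_0$.

We turn to Eq.~(\ref{eq:w2}). Suppose first that $r_0=R$. With $t=3/R\in(0,1]$,
Eq.~(\ref{eq:b}) gives
\begin{equation}
\frac{{\cal V}(R)}{b^2}\le\frac1L\Big(1-\frac{2t}{3}\Big)(2+t)^2
\le\frac{343}{486}<\frac{9}{10},
\end{equation}
where the maximum over $t$ is attained at $t=1/3$. Together with
$(\mu{\cal V})'\le0$ this proves Eq.~(\ref{eq:w2}).

Suppose instead that $R<r_0$. Then $R<7/2$, so $b\ge L/10\ge3/5$. For $r\ge3$ the
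function $f/r^2$ decreases from $1/27$, so that ${\cal V}\le L/27$ and
${\cal V}'\le6f/r^4\le2/81$. On the inner interval, therefore,
\begin{equation}
(\mu{\cal V})'\le\frac{1}{27\delta}+\frac{7}{243}\le\frac{1}{20\delta},\qquad
\mu'f^2\ge\frac{\delta}{9}.
\end{equation}
There we also have $\phi(r)^2\le2\phi(R)^2+2(r-R)\int_R^{r_0}\phi'^2dr$. Hence
\begin{equation}
\int_R^{r_0}(\mu{\cal V})'\phi^2dr
\le\frac{1}{10}\phi(R)^2+\frac{\delta}{20}\int_R^{r_0}\phi'^2dr
\le\frac{5}{18}b^2\phi(R)^2+\frac12\int_R^{r_0}\mu'f^2\phi'^2dr .
\end{equation}
Finally ${\cal V}(R)/b^2\le100/(27L)\le50/81$, and $50/81+5/18=145/162<9/10$.
This proves Eq.~(\ref{eq:w2}) in the remaining case.

\end{document}
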